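# Accelerated Stochastic Polyak Step-sizes: Optimal Rates from the Optimal Value

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polyak's step-size turns one number, the optimal value $f^*$, into a method that needs no tuning. Its stochastic versions fall short of this in two ways. Their best guarantees require interpolation or the loss of every sample at the solution, and momentum has not improved their rates on general convex problems. We remove both shortcomings by giving the step-size a memory and evaluating the gradient at a look-ahead point. Given only $f^*$, an accuracy $\varepsilon$ and a budget, our method solves smooth convex problems with constant probability at the complexity of optimally tuned accelerated SGD, plus $\tilde O(s^2/\varepsilon^2)$ iterations. Here $s^2$ is the variance of the mini-batch loss at the solution. We prove that a term of order $s^2/\varepsilon^2$ is unavoidable and that no such guarantee is possible without $f^*$. A closed-form variant attains the minimax rate in expectation, at the last iterate, for every batch size and with no logarithmic factor. Under interpolation this variant has no parameter. Otherwise it uses $f^*$, the initial losses and a smoothness guess, and its sensitivity to that guess is optimal. No result assumes bounded iterates.

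## 1 Introduction

This paper studies the problem

$$\min_{x\in\mathbb R^d}\Big[f(x)=\frac1n\sum_{i=1}^nf_i(x)\Big]\tag{1}$$

with convex $f_i$ and $L$-smooth $f$. Fix a minimizer $x^*$, and put $f^*=f(x^*)$ and $R=\|x^0-x^*\|$. Iteration $t$ draws an independent uniform mini-batch $S_t$ of size $B$, with or without replacement, and evaluates the mini-batch average $f_{S_t}$ and its gradient at one point.

Whenever $L_{\max}$ or $\sigma^2$ appears, we also assume that each $f_i$ is $L_{\max}$-smooth and bounded below by a known $\ell_i^*$, and we set $\sigma^2=f^*-\frac1n\sum_i\ell_i^*$. The case $\sigma^2=0$ is called *interpolation*.

A standard solver for (1) is the stochastic heavy ball method,

$$x^{t+1}=x^t-\gamma_t\nabla f_{S_t}(x^t)+\beta_t(x^t-x^{t-1}).\tag{SHB}$$

To avoid tuning $\gamma_t$, Oikonomou and Loizou (2025) equipped SHB with versions of the stochastic Polyak step-size (SPS) of Loizou et al. (2021). They proved convergence to a neighborhood of the solution, and exact convergence if the iterates stay bounded. As they observe, their theory favors using no momentum. Gower et al. (2025) obtained the last-iterate rate $O(\log T/T+\sigma/\sqrt T)$ without tuning. Their rule needs every value $f_i(x^*)$, which they identify as its limitation.

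Tuned methods do considerably better. Over problems with arbitrary $n$, the minimax rate is

$$\frac{L_{\max}R^2}{T^2}+\frac{L_{\max}R^2}{BT}+\sqrt{\frac{L_{\max}R^2\sigma^2}{BT}}.\tag{2}$$

Woodworth and Srebro (2021) attain it with an accelerated method that is given $L_{\max}$, $R$ and $\sigma^2$.

This leaves two questions. *Can momentum bring a stochastic Polyak step-size to the rate (2)? Can the single number $f^*$ replace the $n$ numbers $f_i(x^*)$?* We answer both positively and determine, up to a logarithmic factor, the extra cost of knowing only $f^*$.

### 1.1 Main Contributions

**⋄ Polyak step-sizes with memory.** We introduce AvgSPS and ExpSPS. Each uses one mini-batch evaluation per iteration and stores one extra scalar.

**⋄ Acceleration at the minimax rate.** With Nesterov momentum, AvgSPS attains (2) at the last iterate. Under interpolation it needs no parameter (Corollary 3.3), and restarts give an accelerated linear rate under quadratic growth (Corollary 3.4). Without interpolation it attains (2) knowing neither $R$ nor the values $f_i(x^*)$ (Corollary 3.5). To our knowledge, no earlier tuning-free stochastic Polyak rule has an accelerated rate on general smooth convex problems.

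**⋄ The optimal value suffices.** ExpSPS uses no information about smoothness, noise or distance, and its analysis needs only second moments. It matches the tuned accelerated complexity up to a constant factor and an additive $\tilde O(s^2/\varepsilon^2)$ (Theorem 3.7).

**⋄ Guarantees for SHB.** Both rules also apply to SHB, which becomes minimax optimal at $B=1$ without a bounded-iterates assumption (Theorem 3.8).

**⋄ Lower bounds.** Polyak information cannot improve (2). With lower bounds on the losses alone, every method that is optimal under interpolation has a worst-case error of order $\sigma^2$ outside it. The sensitivity in Corollary 3.5 is optimal, and an additive term of order $s^2/\varepsilon^2$ in Theorem 3.7 is necessary (Section 4).

| Method | Inputs | Condition | Rate |
|---|---|---|---|
| MomSPS$_{\max}$ (Oikonomou and Loizou) | $\ell_i^*$, a cap | restricted $\beta$ | $\frac1T+\sigma^2$ |
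| MomAdaSPS (Oikonomou and Loizou) | $\ell_i^*$, a scale | bounded iterates | $\frac1T+\frac{\sigma}{\sqrt T}$ |
| IAM (Gower et al., 2025) | all $f_i(x^*)$ | none | $\frac{\log T}T+\frac\sigma{\sqrt T}$ |
| Woodworth and Srebro | $L_{\max},R,\sigma^2$ | none | (2) |
| **AvgSPS** (Cor. 3.3) | $\ell_i^*$ | interpolation | (2) |
| **AvgSPS** (Cor. 3.5) | $f^*$, $\ell_i^*$, $f_i(x^0)$, $\hat L\asymp L_{\max}$ | none | (2) |
| **ExpSPS** (Thm. 3.7) | $f^*$, accuracy $\varepsilon$ | none | (2) $+\ \frac{s\log T}{\sqrt T}$ |

*Table 1: Rates for smooth convex problems. In the last row, every $\varepsilon$ above the stated order is reached up to a constant factor with probability $3/4$. The other rates hold in expectation.*

## 2 Combining Polyak Step-sizes, Memory and Momentum

### 2.1 Background on Stochastic Polyak Step-sizes

The step of Polyak (1969) projects the iterate onto the half-space where the linearization of $f$ is at most $f^*$. A stochastic version assigns a *target* $v_S$ to each mini-batch and uses

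$$\gamma_t=\frac{[f_{S_t}(x^t)-v_{S_t}]_+}{\|\nabla f_{S_t}(x^t)\|^2}.$$

SPS takes a lower bound on $f_S$ as the target. The idealized rule analyzed by Gower et al. (2025) takes $v_S=f_S(x^*)$, so that every half-space contains $x^*$.

### 2.2 Using the Optimal Value Naively

The target $v_S=f^*$ is correct on average, but the resulting method fails. Let $f_1=\frac12x^2+2$ and $f_2=\frac12x^2$, so that $x^*=0$ and $f^*=1$. A step on $f_1$ maps $x$ to $x/2-1/x$. It therefore sends every point with $0<|x|\le\frac12$ to distance at least $\frac74$ from the solution.

The errors $f_S(x^*)-f^*$ cancel only when they are added over many iterations. Our step-sizes therefore respond to an accumulated residual.

### 2.3 Iterate Averaging and Two New Step-sizes

Set

$$a_t=t+1,\qquad\theta_t=\frac2{t+2},\qquad A_T=\sum_{t<T}a_t,\qquad Q_T=\sum_{t<T}a_t^2 .$$

Starting from $z^0=x^0$, and writing $g_t=\nabla f_{S_t}(y^t)$, we iterate

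$$y^t=(1-\theta_t)x^t+\theta_tz^t,\qquad z^{t+1}=z^t-a_t\eta_tg_t,\qquad x^{t+1}=(1-\theta_t)x^t+\theta_tz^{t+1}.\tag{ACC}$$

Replacing the last update by $x^{t+1}=y^t$ gives the iterate moving average (IMA) form of SHB due to Sebbouh et al. (2021). The following equivalences are standard.

**Proposition 2.1.** ACC is Nesterov's method: with $x^{-1}=x^0$,
$$y^t=x^t+\tfrac{t-1}{t+2}(x^t-x^{t-1}),\qquad x^{t+1}=y^t-\tfrac{2(t+1)}{t+2}\eta_tg_t .$$
In IMA, the points $y^t$ follow SHB with $\beta_t=\frac t{t+3}$ and $\gamma_t=\frac{2(t+1)}{t+3}\eta_t$.

Both step-sizes are built from the affine model

$$m_t(u)=f_{S_t}(y^t)+\langle g_t,u-y^t\rangle-v_{S_t}.$$

**(i) AvgSPS.** Choose $\tau\ge0$, and set $\rho=\tau^2Q_T$ and $\eta_{-1}=0$. With the convention $0/0=0$, let

$$\eta_t=\frac{[\rho\,\eta_{t-1}+a_tm_t(z^t)]_+}{\rho+a_t^2\|g_t\|^2}.\tag{AvgSPS}$$

This is the positive part of a weighted average of the previous step-size and the signed Polyak step-size $m_t(z^t)/(a_t\|g_t\|^2)$. We allow $\tau=0$ only when $v_S=f_S(x^*)$ for all $S$.

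**(ii) ExpSPS.** Choose $\rho,r>0$ and set $\eta_{-1}=r^2/(2\rho)$. Let $\eta_t$ solve the scalar equation

$$\eta_t=\eta_{t-1}\exp\Big(\frac{a_t}{\rho}\big[m_t(z^t)-a_t\eta_t\|g_t\|^2\big]\Big).\tag{ExpSPS}$$

The right side is positive and nonincreasing in $\eta_t$, so there is a unique positive solution. Section 3.2 sets $\rho$ and $r$ automatically.

**Remark 2.2.** For $\tau=0$ and full batches, ACC with AvgSPS is the accelerated Polyak minorant method of Deng et al. (2024) without its monotonicity test. For $\tau=0$, IMA with AvgSPS is an instance of IAM (Gower et al., 2025).

## 3 Convergence Analysis

Proofs are in Appendix C. We use the following noise condition, whose constants enter only the analysis.

**Assumption 3.1.** There are $M,\nu\ge0$ such that, for all $x$,
$$\mathbb E\|\nabla f_S(x)-\nabla f(x)\|^2\le M(f(x)-f^*)+\nu^2 .$$

For smooth components it holds automatically with $M=2L_{\max}/B$ and $\nu^2=2L_{\max}\sigma^2/B$ (Lemma B.1). Define

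$$\mathcal E_T(D)=\frac{8LD^2}{T^2}+\frac{8MD^2}{T}+\frac{3\nu D}{\sqrt T}.$$

With these $M$ and $\nu$, $\mathcal E_T(R)$ is at most a constant times (2). For $M=0$, it is the optimal rate of Lan (2012). We measure the quality of the targets by

$$\bar v=\mathbb Ev_S,\qquad b=|\bar v-f^*|,\qquad s^2=\operatorname{Var}\big(f_S(x^*)-v_S\big).$$

### 3.1 Minimax Rates with a Closed-Form Step-size

**Theorem 3.2.** Under Assumption 3.1, ACC with AvgSPS satisfies

$$\mathbb E[f(x^T)-f^*]\le\mathcal E_T(D)+\frac{3\tau D}{\sqrt T}+2b,\qquad D=\sqrt{R^2+\frac{s^2}{\tau^2}}+\frac{b\sqrt T}{\tau},$$

where $D=R$ if $\tau=0$. Moreover, $\mathbb E\|x^t-x^*\|^2\le D^2$ for all $t\le T$.

Thus the target $v_S=f^*$ gives an $O(1/\sqrt T)$ error for every $\tau>0$, in contrast with Section 2.2. If $f^*$ is known only up to an error $b$, the bound tends to $8Mb^2/\tau^2+(5+3\nu/\tau)b$, which vanishes with $b$. The horizon enters the method only through $\rho$, and separate runs of lengths $1,2,4,\dots$ remove this dependence at a constant cost.

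**Corollary 3.3 (Interpolation or exact targets).** Let $v_S=f_S(x^*)$ and $\tau=0$. Then, for every $T\ge1$,

$$\mathbb E[f(x^T)-f^*]\le\frac{8LR^2}{T^2}+\frac{16L_{\max}R^2}{BT}+5\sqrt{\frac{L_{\max}R^2\sigma^2}{BT}} .$$

Under interpolation, $v_S$ is the mini-batch average of the $\ell_i^*$, the last term vanishes, and the method has no parameter. The rate is then $O(LR^2/T^2)$ once $B\ge TL_{\max}/L$. Without momentum, the worst-case rate of the Polyak step-size is $\Theta(1/T)$ even with exact gradients (He et al., 2025).

**Corollary 3.4 (Quadratic growth).** Suppose that $\sigma^2=0$ and $f(x)-f^*\ge\frac\mu2\operatorname{dist}(x,X^*)^2$, where $X^*$ is the solution set and $0<\mu\le L$. For $\varepsilon\in(0,1)$ let $J=\lceil\log_2(1/\varepsilon)\rceil$. Run the method of Corollary 3.3 $J$ times with length 1, then $J$ times with length 2, then with length 4, and so on, starting each run at the previous output. After

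$$4J\Big(8\sqrt{\frac L\mu}+\frac{128L_{\max}}{\mu B}\Big)$$

iterations, every iterate $x$ satisfies $\mathbb E\operatorname{dist}(x,X^*)^2\le\varepsilon\operatorname{dist}(x^0,X^*)^2$.

This is the tuned complexity of Woodworth and Srebro (2021), obtained without $L$, $L_{\max}$ or $\mu$.

Outside interpolation, we build targets from $f^*$ and the losses at $x^0$. Let

$$v_i=\ell_i^*+\Big[\sqrt{f_i(x^0)-\ell_i^*}-c\Big]_+^2,\tag{3}$$

where $c\ge0$ is the smallest number for which $\frac1n\sum_iv_i=f^*$. Let $v_S$ be the mini-batch average of the $v_i$. In general this costs one pass of function values. For linear models started at zero it uses only the labels, and for logistic regression with $\ell_i^*=0$ it gives $v_i=f^*$.

**Corollary 3.5 (No interpolation).** Use the targets (3) and $\tau^2=8\hat L\sigma^2/B$, with any $\hat L>0$. Put $K=\max\{\hat L/L_{\max},\,L_{\max}/\hat L\}$. Then

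$$\mathbb E[f(x^T)-f^*]\le\frac{16KLR^2}{T^2}+\frac{32KL_{\max}R^2}{BT}+18\sqrt{\frac{KL_{\max}R^2\sigma^2}{BT}} .$$

The same iteration also adapts to weaker smoothness. In the next result, $\nabla f_i$ denotes a fixed choice of subgradient and $\nabla f$ their average.

**Corollary 3.6 (Hölder and nonsmooth problems).** Replace $L$-smoothness by
$$f(u)\le f(y)+\langle\nabla f(y),u-y\rangle+\tfrac H{1+\alpha}\|u-y\|^{1+\alpha}\quad\text{for all }u,y,$$
where $\alpha\in[0,1]$, and let Assumption 3.1 hold with $M=0$. With $v_S=f_S(x^0)-f(x^0)+f^*$ and $\tau=\nu$,

$$\mathbb E[f(x^T)-f^*]\le\frac{4HR^{1+\alpha}}{T^{(1+3\alpha)/2}}+\frac{4\nu R}{\sqrt T}.$$

Here the method is given $\nu$ and the initial gap, but not $H$, $\alpha$ or $R$. Without information on function values at the optimum, an unknown $R$ forces a logarithmic loss in expectation on Lipschitz problems, even when the Lipschitz constant is known (Carmon and Hinder, 2024).

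### 3.2 Convergence from the Optimal Value Alone

We now remove the scale $\tau$, the lower bounds and the initial losses.

**Algorithm 1.** Inputs: $x^0$, $f^*$, an accuracy $\varepsilon>0$ and a budget $T\ge3$.

1. Draw $T$ mini-batches and let $\hat f$ be the average of their losses. Evaluate $\hat f(x^0)$ and $\nabla\hat f(x^0)$.
2. If $\hat f(x^0)\le f^*+2\varepsilon$ or $\nabla\hat f(x^0)=0$, return $x^0$.
3. Otherwise run $T$ iterations of ACC with ExpSPS on fresh mini-batches and return $x^T$. Use
$$v_S=f^*+\varepsilon,\qquad r=\frac{\varepsilon}{\|\nabla\hat f(x^0)\|},\qquad\rho=\frac{\varepsilon A_T}{5\log T}.$$

**Theorem 3.7.** Let Assumption 3.1 hold and let $s^2=\operatorname{Var}f_S(x^*)$. If

$$\mathcal E_T(R)+\frac{50\,s\log T}{\sqrt T}\le\varepsilon,$$

then the output $\hat x$ of Algorithm 1 satisfies $f(\hat x)-f^*\le40\varepsilon$ with probability at least $3/4$.

The hypothesis holds for every budget above a universal constant times

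$$1+\sqrt{\frac{LR^2}{\varepsilon}}+\frac{MR^2}{\varepsilon}+\frac{\nu^2R^2}{\varepsilon^2}+\frac{s^2}{\varepsilon^2}\log^2\Big(2+\frac s\varepsilon\Big).$$

The three terms involving $R$ form the complexity of optimally tuned accelerated SGD, and they carry no logarithm. Up to its logarithm, the last term is the cost of estimating the loss at $x^*$ to accuracy $\varepsilon$ by sampling. Like $M$ and $\nu^2$, the variance $s^2$ scales as $1/B$. The algorithm is not given even a range for $L$, $M$, $\nu$, $s$ or $R$.

### 3.3 Heavy Ball Momentum

**Theorem 3.8.** Theorems 3.2 and 3.7 and Corollaries 3.3 and 3.5 hold for IMA, and hence for SHB, with $L/T^2$ replaced by $L/T$ in the bounds and in $\mathcal E_T$.

Since $L\le L_{\max}$, SHB attains (2) at $B=1$. Full acceleration should not be expected from SHB in general: Ma and Zhang (2026) rule it out for all predetermined schedules with $\gamma_t\ge0$ and $\beta_t\in[0,1)$.

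## 4 Lower Bounds

In this section a *method* starts at $x^0=0$, knows $n$ and the lower bounds $\ell_i^*=0$, and receives $N=BT$ uniformly sampled indices together with the entire functions $f_i$. It may be randomized, and it returns a point $\hat x$. Any further information is stated explicitly.

**Theorem 4.1 (The rate cannot be improved).** Let $\bar L,R>0$ and $0\le\bar\sigma^2\le N\bar LR^2$. Suppose a method is given these constants and all values $f_i(x^0)$ and $f_i(x^*)$. There is a problem with $L_{\max}=\bar L$, $\|x^*\|=R$ and $\sigma^2\le\bar\sigma^2$ on which

$$\mathbb E[f(\hat x)-f^*]\ge\frac1{24}\Big(\frac{\bar LR^2}{N}+\sqrt{\frac{\bar LR^2\bar\sigma^2}{N}}\Big).$$

The remaining term of (2) is the classical lower bound for first-order methods (Nesterov, 2018, Theorem 2.1.7). Its hard instance is an explicit quadratic with known optimal value, so that argument is unaffected by Polyak information.

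**Theorem 4.2 (Lower bounds on the losses force a neighborhood).** Let $1\le K\le N/16$. Suppose a method is given $\bar L$ and guarantees $\mathbb E[f(\hat x)-f^*]\le K\bar LR^2/N$ on all interpolated problems with $L_{\max}\le\bar L$. For every value of $\sigma^2>0$, there is a problem with $L_{\max}=\bar L$ and $R=0$ on which

$$\mathbb E[f(\hat x)-f^*]\ge\frac{\sigma^2}{256K}.$$

Thus, among guarantees that are uniform in $n$, no method with the same information can remove the $\sigma^2$ term from the bounds for SPS$_{\max}$ and MomSPS$_{\max}$ while keeping their rate under interpolation.

**Theorem 4.3 (The cost of an unknown smoothness constant).** Let $\kappa,K\ge1$. Suppose a method is given $f^*$ and all $f_i(x^0)$, and guarantees

$$\mathbb E[f(\hat x)-f^*]\le\frac{KL_{\max}R^2}N+\sqrt{\frac{KL_{\max}R^2\sigma^2}N}$$

for all $N$ and all problems with $L_{\max}\in[1,\kappa]$. Then $K\ge2^{-13}\sqrt\kappa$.

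Corollary 3.5 with $B=1$ and $\hat L=\sqrt\kappa$ achieves $K=O(\sqrt\kappa)$, which matches this bound.

**Theorem 4.4 (Both $f^*$ and the variance term are needed).** Let $B=1$. For every $N$ there are problems $P_0,P_1,P_2$, each with $\mathcal E_T(R)\le24/T$ for all $T$. The variance $s^2=\operatorname{Var}f_i(x^*)$ is zero for $P_0$ and $P_1$, and at most $N$ for $P_2$. The event $f(\hat x)-f^*>\frac1{16}$ has probability at least $\frac38$

1. on $P_0$ or $P_1$, for every method that is not given $f^*$;
2. on $P_0$ or $P_2$, for every method that is given $f^*$.

Algorithm 1 solves $P_0$ and $P_1$ to this accuracy with a budget independent of $N$. So knowing $f^*$ can save an unbounded factor. After rescaling function values, part 2 shows that a term of order $s^2/\varepsilon^2$ is necessary in Theorem 3.7.

**Scope.** Our upper bounds do not depend on $n$, and optimality is meant among such bounds. With many passes over a small data set, variance reduction can be faster. We do not know whether the logarithm in Theorem 3.7 can be removed.

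# Supplementary Material

## A Further Related Work

**Deterministic Polyak steps with momentum.** Barré et al. (2020) use $f^*$ to estimate the strong convexity constant when $L$ is known. Goujaud et al. (2022) obtain an optimal Polyak heavy ball method for quadratics. Deng et al. (2024), building on the level methods of Lan (2015), obtain optimal rates from $f^*$ and exact evaluations of $f$. We take from them the idea of bounding the curvature error by the total squared movement of $z^t$.

**Stochastic Polyak steps.** Orvieto et al. (2022) obtain exact convergence from decreasing step-sizes. Zhang et al. (2026) analyze SHB with Polyak steps for every fixed momentum, with unaccelerated rates. Gower et al. (2021) use $f^*$ together with one auxiliary variable per sample. Chadha et al. (2022) accelerate truncated-model methods using a prescribed step-size schedule.

**Parameter-free methods.** Kreisler et al. (2024) obtain accelerated rates up to logarithms, given loose bounds on the distance and on light-tailed noise. Ji and Lan (2026) adapt to the smoothness, horizon and variance. Carmon and Hinder (2024), Khaled and Jin (2024), and Attia and Koren (2024) prove limits on adaptivity. Theorems 4.2–4.4 use their device of a rarely observed component.

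**Origin of the ingredients.** The recursion behind AvgSPS is a virtual-queue or multiplier update (Yu et al., 2017; Zhang et al., 2021), applied here to the constraint $\mathbb Ef_S(x)\le f^*$. ExpSPS corresponds to the exponential multiplier method (Tseng and Bertsekas, 1993), and its potential resembles those of parameter-free online learning (Orabona and Pál, 2016). Loizou et al. (2021) smooth the step-size cap as a heuristic. Woodworth and Srebro (2021) exploit, as we do, the decay of the gradient variance along the run.

## B Technical Preliminaries

Throughout, write

$$\delta(x)=f(x)-f^*,\qquad\Delta_t=z^{t+1}-z^t,\qquad\zeta_t=f_{S_t}(x^*)-v_{S_t}.$$

All random variables in the upper bounds take finitely many values. The quantities $x^t,y^t,z^t,\eta_{t-1}$ are independent of $S_t$. The weights satisfy

$$A_{t+1}\theta_t=a_t,\quad A_{t+1}(1-\theta_t)=A_t,\quad a_t^2\le2A_{t+1},\quad\frac{T^2}2\le A_T\le\sqrt{TQ_T},\quad\frac{\sqrt{Q_T}}{A_T}\le\frac2{\sqrt{3T}}.\tag{4}$$

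In particular, $A_{t+1}\theta_t^2\le2$. We also use the standard bound $\|\nabla\phi\|^2\le2L_\phi(\phi-\inf\phi)$ for an $L_\phi$-smooth function $\phi$.

### B.1 Basic Lemmas

**Lemma B.1.** For $L_{\max}$-smooth components, Assumption 3.1 holds with $M=2L_{\max}/B$ and $\nu^2=2L_{\max}\sigma^2/B$. Each function $\sqrt{f_i-\ell_i^*}$ is $\sqrt{L_{\max}/2}$-Lipschitz.

*Proof.* We have $\|\nabla f_i\|^2\le2L_{\max}(f_i-\ell_i^*)$. The mini-batch variance is therefore at most
$$\frac1{Bn}\sum_i\|\nabla f_i(x)\|^2\le\frac{2L_{\max}}B(\delta(x)+\sigma^2).$$
The same inequality bounds the gradient norm of $\sqrt{f_i-\ell_i^*+c}$ by $\sqrt{L_{\max}/2}$ for every $c>0$. Let $c\to0$. ∎

**Lemma B.2.** Under Assumption 3.1, the standard deviation of $f_S(x^0)-f_S(x^*)$ is at most $R\sqrt{M\delta(x^0)+\nu^2}$.

*Proof.* With $x_u=x^*+u(x^0-x^*)$, the centered variable equals
$$\int_0^1\langle\nabla f_S(x_u)-\nabla f(x_u),x^0-x^*\rangle\,du.$$
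Apply Minkowski's inequality and $\delta(x_u)\le\delta(x^0)$. ∎

*Proof of Proposition 2.1.* In ACC, $x^{t+1}-y^t=\theta_t\Delta_t$ and $z^t-x^t=\frac{t-1}2(x^t-x^{t-1})$. In IMA, $y^{t+1}-y^t=\theta_{t+1}(z^t-y^t+\Delta_t)$ and $z^t-y^t=\frac t2(y^t-y^{t-1})$, with $y^{-1}=y^0$. Substituting gives both claims. ∎

### B.2 From Movement and Residuals to Convergence

Call a run **$(D,\omega)$-controlled**, where $D,\omega\ge0$, if for all $k\le T$

$$\mathbb E\Big[\|z^k-x^*\|^2+\sum_{t<k}\|\Delta_t\|^2\Big]\le D^2,\qquad\sum_{t<k}a_t\big(\mathbb Em_t(z^{t+1})+\bar v-f^*\big)\le A_T\,\omega.\tag{5}$$

The next lemma needs no upper or lower bound on $\eta_t$, and it allows any correlation between $\eta_t$ and $g_t$.

**Lemma B.3.** Under Assumption 3.1, a $(D,\omega)$-controlled run of ACC satisfies $\mathbb E\delta(x^T)\le\mathcal E_T(D)+2\omega$. For IMA, the same bound holds with $L/T^2$ replaced by $L/T$.

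*Proof.* Let $E=\max_{k\le T}A_k\mathbb E\delta(x^k)$ and
$$h_t(u)=\delta(y^t)+\langle\nabla f(y^t),u-y^t\rangle .$$
Convexity gives $h_t\le\delta$. Since $S_t$ is independent of $(y^t,z^t)$,

$$\mathbb Eh_t(z^t)=\mathbb Em_t(z^t)+\bar v-f^*.\tag{6}$$

*Step 1: descent for ACC.* Since $x^{t+1}-y^t=\theta_t\Delta_t$, smoothness gives $\delta(x^{t+1})\le h_t(x^{t+1})+\frac L2\theta_t^2\|\Delta_t\|^2$. As $h_t$ is affine, (4) yields

$$A_{t+1}\delta(x^{t+1})\le A_t\delta(x^t)+a_th_t(z^{t+1})+L\|\Delta_t\|^2.\tag{7}$$

Put $\xi_t=\nabla f(y^t)-g_t$, which is the gradient of $h_t-m_t$. By (6),

$$\mathbb Eh_t(z^{t+1})=\mathbb Em_t(z^{t+1})+\bar v-f^*+\mathbb E\langle\xi_t,\Delta_t\rangle .$$

Sum (7) over $t<k$, apply (5) and Cauchy–Schwarz, and maximize over $k$:

$$E\le LD^2+A_T\omega+D\Big(\sum_{t<T}a_t^2\,\mathbb E\|\xi_t\|^2\Big)^{1/2}.\tag{8}$$

*Step 2: the noise along the run.* Since $h_t(x^*)\le0$,
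$$h_t(z^t)\le\langle\nabla f(y^t),z^t-x^*\rangle\le\sqrt{2L\delta(y^t)}\,\|z^t-x^*\|.$$
Hence

$$\delta(y^t)=(1-\theta_t)h_t(x^t)+\theta_th_t(z^t)\le(1-\theta_t)\delta(x^t)+\tfrac12\delta(y^t)+L\theta_t^2\|z^t-x^*\|^2 .$$

By (4) and (5), $A_{t+1}\mathbb E\delta(y^t)\le2E+4LD^2$, so $a_t^2\mathbb E\delta(y^t)\le4(E+2LD^2)$. By Assumption 3.1, the last term of (8) is at most

$$\nu D\sqrt{Q_T}+D\sqrt{4MT(E+2LD^2)}\le\nu D\sqrt{Q_T}+2MTD^2+\tfrac12E+LD^2 .$$

Therefore $E\le4LD^2+4MTD^2+2\nu D\sqrt{Q_T}+2A_T\omega$. Divide by $A_T$ and use (4).

*Step 3: IMA.* Now $x^{t+1}=y^t$, so
$$A_{t+1}\delta(x^{t+1})\le A_t\delta(x^t)+a_th_t(z^t).$$
Use (6) and $m_t(z^t)\le m_t(z^{t+1})+\|g_t\|\|\Delta_t\|$. Also,
$$a_t^2\mathbb E\|g_t\|^2\le a_t^2\big[(2L+M)\mathbb E\delta(x^{t+1})+\nu^2\big]\le2(2L+M)E+a_t^2\nu^2.$$
Summing as in Step 1 gives

$$E\le A_T\omega+\nu D\sqrt{Q_T}+D\sqrt{2(2L+M)TE}\le A_T\omega+\nu D\sqrt{Q_T}+(2L+M)TD^2+\tfrac12E .$$

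Rearrange and divide by $A_T$. ∎

## C Proofs of the Main Results

Convexity of $f_{S_t}$ gives $m_t(x^*)\le\zeta_t$. Hence, for any $\eta_t\ge0$,

$$\|z^t-x^*\|^2-\|z^{t+1}-x^*\|^2-\|\Delta_t\|^2=2a_t\eta_t\langle g_t,z^{t+1}-x^*\rangle\ge2a_t\eta_t\big(m_t(z^{t+1})-\zeta_t\big).\tag{9}$$

### C.1 Proof of Theorem 3.2

We have $m_t(z^{t+1})=m_t(z^t)-a_t\eta_t\|g_t\|^2$. The definition of AvgSPS thus implies

$$a_tm_t(z^{t+1})\le\rho(\eta_t-\eta_{t-1}),\quad\text{with equality if }\eta_t>0.\tag{10}$$

This also holds when $\rho=0$ and $g_t=0$, because then $m_t\equiv m_t(x^*)\le\zeta_t=0$.

If $\tau=0$, then $\zeta_t=0$ and the right side of (9) is zero. Summing (9) and (10) shows that the run is $(R,0)$-controlled.

Now let $\tau>0$. By (10), the right side of (9) equals $2\rho\eta_t(\eta_t-q_t)$ with $q_t=\eta_{t-1}+a_t\zeta_t/\rho$. This is at least $\rho\eta_t^2-\rho q_t^2$, so

$$\|z^{t+1}-x^*\|^2+\rho\eta_t^2+\|\Delta_t\|^2\le\|z^t-x^*\|^2+\rho\eta_{t-1}^2+2a_t\eta_{t-1}\zeta_t+\frac{a_t^2\zeta_t^2}\rho.\tag{11}$$

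In (11) the target error $\zeta_t$ multiplies the previous step-size, which is independent of it. This is the purpose of the memory. Define

$$\Phi_k=\mathbb E\Big[\|z^k-x^*\|^2+\rho\eta_{k-1}^2+\sum_{t<k}\|\Delta_t\|^2\Big].$$

Then $\Phi_0=R^2$ and $\mathbb E\eta_{t-1}\le\sqrt{\Phi_t/\rho}$. Since $|\mathbb E\zeta_t|=b$ and $\mathbb E\zeta_t^2=b^2+s^2$, inequality (11) gives

$$\Phi_{t+1}\le\Big(\sqrt{\Phi_t}+\frac{a_tb}{\sqrt\rho}\Big)^2+\frac{a_t^2s^2}{\rho}.$$

For $u,v,w\ge0$ we have $(u+v)^2+w^2\le(\sqrt{u^2+w^2}+v)^2$. Induction and (4) then give

$$\sqrt{\Phi_k}\le\sqrt{R^2+\frac{s^2Q_k}\rho}+\frac{bA_k}{\sqrt\rho}\le D\qquad(k\le T).$$

Summing (10) gives
$$\sum_{t<k}a_t\mathbb Em_t(z^{t+1})\le\rho\,\mathbb E\eta_{k-1}\le\sqrt\rho\,D.$$
So the run is $(D,\omega)$-controlled with $\omega=\frac{2\tau D}{\sqrt{3T}}+b$, and Lemma B.3 proves the rate. Finally, $x^t$ is a convex combination of $z^0,\dots,z^t$ with deterministic weights, so $\mathbb E\|x^t-x^*\|^2\le D^2$. ∎

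### C.2 Proofs of the Corollaries

**Corollary 3.3.** Apply Theorem 3.2 with $D=R$ and the constants of Lemma B.1. ∎

**Corollary 3.4.** Under interpolation, the targets are exact for every $x^*\in X^*$. By (9), a run stays in the ball around $x^*$ that passes through its starting point. Its iterates are therefore never farther from $X^*$ than that starting point.

Let $T_0=8\sqrt{L/\mu}+128L_{\max}/(\mu B)$. By Corollary 3.3 and quadratic growth, a run of length $T\ge T_0$ multiplies the expected squared distance to $X^*$ by at most
$$\frac{16L}{\mu T^2}+\frac{32L_{\max}}{\mu BT}\le\frac12.$$
The first power of two that is at least $T_0$ is less than $2T_0$. The $J$ runs of this length finish within $4JT_0$ iterations in total, and together they contribute a factor $2^{-J}\le\varepsilon$. ∎

**Corollary 3.5.** Put $w_i=f_i(x^*)-\ell_i^*$, $u_i=v_i-\ell_i^*$ and $c_0=R\sqrt{L_{\max}/2}$. By Lemma B.1,

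$$\Big|\sqrt{f_i(x^0)-\ell_i^*}-\sqrt{w_i}\Big|\le c_0.$$

The average of the $u_i$ is continuous and nonincreasing in $c$. It is at least $\sigma^2$ at $c=0$. It is at most $\sigma^2$ at $c=c_0$, where $u_i\le w_i$. So the number $c$ in (3) exists and lies in $[0,c_0]$.

It follows that $|\sqrt{u_i}-\sqrt{w_i}|\le2c_0$, and hence
$$(u_i-w_i)^2\le4c_0^2(\sqrt{u_i}+\sqrt{w_i})^2\le8c_0^2(u_i+w_i).$$
Both $(u_i)$ and $(w_i)$ have average $\sigma^2$. Therefore $b=0$ and

$$s^2\le\frac{16c_0^2\sigma^2}{B}=\frac{8L_{\max}R^2\sigma^2}{B}.$$

If $\sigma=0$, the targets are exact and Corollary 3.3 applies. Otherwise $D^2\le R^2(1+L_{\max}/\hat L)\le2KR^2$, and

$$(\nu+\tau)D\le\Big(\sqrt2+\sqrt{\frac{8\hat L}{L_{\max}}}\Big)\sqrt{1+\frac{L_{\max}}{\hat L}}\,\sqrt{\frac{L_{\max}R^2\sigma^2}B}\le6\sqrt{\frac{KL_{\max}R^2\sigma^2}B}.$$

The last step treats $\hat L\ge L_{\max}$ and $\hat L\le L_{\max}$ separately. Substitute into Theorem 3.2. ∎

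**Corollary 3.6.** Here $b=0$, and $s\le\nu R$ by Lemma B.2, so $D\le\sqrt2R$. The proof of (5) in Section C.1 did not use smoothness.

In (7), the term $L\|\Delta_t\|^2$ becomes $\frac H{1+\alpha}a_t\theta_t^\alpha\|\Delta_t\|^{1+\alpha}$. Since $2^\alpha\le1+\alpha$, this is at most $HT^{1-\alpha}\|\Delta_t\|^{1+\alpha}$. Jensen's inequality gives $\sum_{t<T}\mathbb E\|\Delta_t\|^{1+\alpha}\le T^{(1-\alpha)/2}D^{1+\alpha}$. Thus (8) becomes

$$A_T\mathbb E\delta(x^T)\le HT^{3(1-\alpha)/2}D^{1+\alpha}+(\tau+\nu)D\sqrt{Q_T}.$$

Divide by $A_T$ and use (4). ∎

### C.3 Proof of Theorem 3.7

We first show that ExpSPS is controlled under an exponential moment condition. A truncation argument will then remove that condition.

**Lemma C.1.** Suppose that $\bar v\ge f^*$ and $\mathbb E\exp(T\zeta_t/\rho)\le1$. Then ExpSPS is $(D,\omega)$-controlled with

$$D^2=R^2+r^2,\qquad\omega=\frac\rho{A_T}\log\Big(1+\frac{R^2}{r^2}\Big)+\bar v-f^* .$$

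*Proof.* By definition, $a_tm_t(z^{t+1})=\rho\log(\eta_t/\eta_{t-1})$. So the right side of (9) equals $2\rho\eta_t\log(\eta_t/q_t)$ with $q_t=\eta_{t-1}e^{a_t\zeta_t/\rho}$. This is at least $2\rho(\eta_t-q_t)$. Therefore

$$\|z^{t+1}-x^*\|^2+2\rho\eta_t+\|\Delta_t\|^2\le\|z^t-x^*\|^2+2\rho\eta_{t-1}e^{a_t\zeta_t/\rho}.$$

Since $a_t\le T$, Jensen's inequality gives $\mathbb Ee^{a_t\zeta_t/\rho}\le1$. Using the independence of $\zeta_t$ and $\eta_{t-1}$ and summing,

$$\mathbb E\Big[\|z^k-x^*\|^2+2\rho\eta_{k-1}+\sum_{t<k}\|\Delta_t\|^2\Big]\le R^2+2\rho\eta_{-1}=D^2 .$$

By Jensen's inequality again,
$$\sum_{t<k}a_t\mathbb Em_t(z^{t+1})=\rho\,\mathbb E\log\frac{\eta_{k-1}}{\eta_{-1}}\le\rho\log\frac{D^2}{r^2}.\qquad∎$$

We now prove the theorem. Put $\delta_0=\delta(x^0)$, $\iota=5\log T\ge5$ and $\lambda=T/\rho\le2\iota/(\varepsilon T)$. The hypothesis implies

$$LR^2\le\frac{\varepsilon T^2}8,\qquad MR^2\le\frac{\varepsilon T}8,\qquad\nu^2R^2\le\frac{\varepsilon^2T}9,\qquad s^2\le\frac{\varepsilon^2T}{100\,\iota^2}.\tag{12}$$

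*Step 1: the initial evaluations.* We exclude three events.

Let $F_1=\{\hat f(x^*)>f^*+\varepsilon\}$. By Chebyshev's inequality, $\Pr(F_1)\le s^2/(T\varepsilon^2)\le1/2500$.

Let $F_2=\{R\|\nabla\hat f(x^0)\|>\varepsilon T^2\}$. Using $\|\nabla f(x^0)\|\le LR$, $\delta_0\le LR^2/2$, (12) and $T\ge3$,

$$\frac{R^2}{\varepsilon^2}\mathbb E\|\nabla\hat f(x^0)\|^2\le\frac{R^2}{\varepsilon^2}\Big(L^2R^2+\frac{M\delta_0+\nu^2}T\Big)\le\frac{T^4}{64}+\frac{T^2}{128}+\frac19\le\frac{T^4}{50}.$$

Hence $\Pr(F_2)\le1/50$.

Let $F_3=\{\hat f(x^0)\le f^*+2\varepsilon\}$ if $\delta_0>40\varepsilon$, and let $F_3$ be empty otherwise. In the first case, Lemma B.2 and (12) bound the standard deviation of $\hat f(x^0)$ by

$$\frac{s+R\sqrt{M\delta_0+\nu^2}}{\sqrt T}\le\frac\varepsilon{50}+\sqrt{\frac{\varepsilon\delta_0}8}+\frac\varepsilon3\le0.07\,\delta_0 .$$

The event $F_3$ requires a deviation of at least $0.95\,\delta_0$, so $\Pr(F_3)\le1/100$.

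Suppose none of these events occurs. If $\hat f(x^0)\le f^*+2\varepsilon$, the algorithm returns $x^0$, and $\delta_0\le40\varepsilon$. Otherwise convexity gives
$$\varepsilon<\hat f(x^0)-\hat f(x^*)\le R\|\nabla\hat f(x^0)\|.$$
The algorithm then reaches its third step with $R/T^2\le r\le R$. From now on, condition on such an outcome.

*Step 2: an auxiliary run.* Let $Z_S=f_S(x^*)-f^*$. For the analysis only, run the third step on the same mini-batches with the targets

$$\tilde v_S=f^*+\varepsilon+[Z_S-1/\lambda]_+ .$$

The two runs coincide unless some $Z_{S_t}$ exceeds $1/\lambda$. By Chebyshev's inequality and (12), this has probability at most $T\lambda^2s^2\le1/25$.

In the auxiliary run, $\lambda\zeta_t=\min\{\lambda Z_{S_t},1\}-\lambda\varepsilon$. By (12), $\lambda s^2\le\varepsilon$. Since $e^u\le1+u+u^2$ for $u\le1$ and $\mathbb EZ_S=0$,

$$\mathbb Ee^{\lambda\zeta_t}\le(1+\lambda^2s^2)e^{-\lambda\varepsilon}\le1 .$$

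Also $[z-1/\lambda]_+\le\lambda z^2/4$, so $0\le\mathbb E\tilde v_S-f^*\le\frac54\varepsilon$.

*Step 3: conclusion.* We have $\rho/A_T=\varepsilon/\iota$ and $\log(1+R^2/r^2)\le\log(1+T^4)\le\iota$. By Lemma C.1, the auxiliary run is controlled with $D^2\le2R^2$ and $\omega\le\frac94\varepsilon$. By Lemma B.3, its expected error is at most
$$2\mathcal E_T(R)+\tfrac92\varepsilon\le\tfrac{13}2\varepsilon.$$
By Markov's inequality, its error exceeds $40\varepsilon$ with probability at most $13/80$. The total failure probability is at most

$$\frac1{2500}+\frac1{50}+\frac1{100}+\frac1{25}+\frac{13}{80}<\frac14 .\qquad∎$$

### C.4 Proof of Theorem 3.8

The proofs of (5) in Section C.1 and Lemma C.1 do not use the update of $x^{t+1}$. They therefore apply to IMA, and we use the IMA part of Lemma B.3 in place of the ACC part. The point $x^t$ is still a deterministic convex combination of $z^0,\dots,z^t$. The modified hypothesis of Theorem 3.7 is stronger than the original one, so (12) still holds. All other steps are unchanged. ∎

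## D Proofs of the Lower Bounds

Let $U$ be the event that index $n$ is never sampled, so $\Pr(U)\ge1-N/n$. If two problems differ only in $f_n$ and supply the same side information, a method behaves identically on them on the event $U$.

### D.1 Proof of Theorem 4.1

Let $q=\sqrt{N\bar\sigma^2/(\bar LR^2)}\le N$, $k=\max\{1,\lceil q\rceil\}$, $p=\lceil2N/k\rceil$ and $n=pk\in[2N,3N]$. Split $x\in\mathbb R^n$ into $p$ blocks $x^{(j)}\in\mathbb R^k$. Draw independent uniform signs $\epsilon_{j,i}$, set $c=Rk/\sqrt n$, and define

$$f_{j,i}(x)=\frac{\bar L}2\|x^{(j)}-c\,\epsilon_{j,i}e_i\|^2,\qquad j\le p,\ i\le k.$$

The minimizer has coordinates $\epsilon_{j,i}R/\sqrt n$, so $\|x^*\|=R$, and $\delta(x)=\frac{\bar Lk}{2n}\|x-x^*\|^2$. The values

$$f_{j,i}(0)=\frac{\bar Lc^2}2,\qquad f_{j,i}(x^*)=\sigma^2=\frac{\bar LR^2k(k-1)}{2n}$$

do not depend on the signs. Since $k(k-1)\le2q^2$, we have $\sigma^2\le\bar\sigma^2$.

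At least $n/2$ signs are never observed, and they remain uniform given everything the method sees. Hence $\mathbb E\|\hat x-x^*\|^2\ge R^2/2$ and

$$\mathbb E\delta(\hat x)\ge\frac{\bar LR^2k}{12N}\ge\frac{\bar LR^2(1+q)}{24N}.$$

Some fixed choice of signs gives at least this average error. ∎

### D.2 Proof of Theorem 4.2

Let $n=2N$, $l=16K\bar L/N\le\bar L$ and $c>0$. First take $f_i(x)=\frac l2(x-c)^2$ for all $i$. The assumed guarantee gives $\mathbb E(\hat x-c)^2\le c^2/8$. Since $\Pr(U)\ge\frac12$, the triangle inequality gives

$$\big(\mathbb E[\mathbf 1_U\hat x^2]\big)^{1/2}\ge\frac c{\sqrt2}-\frac c{\sqrt8}=\frac c{\sqrt8}.$$

Now replace $f_n$ by $\frac{\bar L}2\big(x+(n-1)lc/\bar L\big)^2$. With $h=\frac{(n-1)l+\bar L}n$, the new problem has

$$x^*=0,\qquad\delta(x)=\frac h2x^2,\qquad\sigma^2=\frac{(n-1)l}{\bar L}\cdot\frac{hc^2}2\le16Khc^2 .$$

The method behaves as before on $U$, so $\mathbb E\delta(\hat x)\ge hc^2/16\ge\sigma^2/(256K)$. Varying $c$ produces every value of $\sigma^2>0$. ∎

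### D.3 Proof of Theorem 4.3

Let $N=\lceil2^{14}K\rceil\le2^{15}K$, $n=2N$, $\chi=\sqrt{\frac{n-1}{n-1+\kappa}}$ and $c=\frac\chi{1+\chi}$. Take $f_i(x)=\frac12(x-1)^2$ for $i<n$. Complete this to two problems:

- In problem I, $f_n\equiv\frac\kappa2c^2$. Then $L_{\max}=1$ and $x^*=1$.
- In problem II, $f_n(x)=\frac\kappa2(x-c)^2$. Then $L_{\max}=\kappa$ and $x^*=\chi$.

The two problems have the same initial losses and the same optimal value $f^*=\sigma^2=\kappa c^2/(2n)$. Since $\kappa\chi^2\le n$, this value is at most $\frac12$.

On problem I, the guarantee gives $\mathbb E\delta(\hat x)\le2\sqrt{K/N}\le\frac1{64}$, while $\delta(x)\ge\frac1{16}$ for $x<\frac12$. So $\Pr(\hat x<\frac12)\le\frac14$. The event $U\cap\{\hat x\ge\frac12\}$ therefore has probability at least $\frac14$, on both problems.

On problem II, $L_{\max}R^2=\kappa\chi^2\le2N$, so the guarantee gives $\mathbb E\delta(\hat x)\le3K$. Also $\delta(x)\ge\frac\kappa{4N}(x-\chi)^2$.

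If $\chi\le\frac14$, these facts give $\frac\kappa{256N}\le3K$. If $\chi>\frac14$, then $\kappa<30N$. In both cases $\kappa\le768KN\le2^{25}K^2$. ∎

### D.4 Proof of Theorem 4.4

Let $n=4N$ and $f_i(x)=\frac12(x-1)^2$ for $i<n$. Complete this to three problems:

| Problem | $f_n(x)$ | $x^*$ | $f^*$ | $s^2$ | $\delta(x)$ |
|---|---|---|---|---|---|
| $P_0$ | $\frac12((n-1)x+1)^2$ | $0$ | $\frac12$ | $0$ | $\frac{n-1}2x^2$ |
| $P_1$ | $\frac12(x-1)^2$ | $1$ | $0$ | $0$ | $\frac12(x-1)^2$ |
| $P_2$ | $n/2$ | $1$ | $\frac12$ | $\frac{n-1}4$ | $\frac{n-1}{2n}(x-1)^2$ |

Problem $P_0$ has $R=0$. Problems $P_1$ and $P_2$ have $L\le1$ and $R=1$, and they satisfy Assumption 3.1 with $M=2$ and $\nu=0$. Thus $\mathcal E_T(R)\le24/T$ in all three cases.

An error of at most $\frac1{16}$ requires $\hat x<\frac12$ on $P_0$, and $\hat x>\frac12$ on $P_1$ and $P_2$. On the event $U$, a method without $f^*$ cannot distinguish $P_0$ from $P_1$, and a method with $f^*$ cannot distinguish $P_0$ from $P_2$. In either case the two failure probabilities sum to at least $\Pr(U)\ge\frac34$, so one of them is at least $\frac38$. ∎
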